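# A short proof of the rigidity of Grauert tubes over homogeneous Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a homogeneous Riemannian manifold, or a quotient of one, and let $T^rX$ be its Grauert tube of radius $r<r_{max}$. A theorem of S.-J. Kan says that, unless $T^rX$ is covered by the ball, all its automorphisms come from isometries of $X$ and it has only one center. We give a short proof by exhibiting $X$ as the minimum set of an invariant function. As in Kan's proof, uniqueness is understood among tubes of less than maximal radius. An explicit example shows that it is false without this restriction.

## 1. Introduction

This article gives a short proof of Kan's theorem [10, Theorem 7.6] on the rigidity and uniqueness of Grauert tubes over homogeneous Riemannian manifolds and their quotients.

All Riemannian manifolds below are connected, complete and real-analytic, and each is identified with the zero section of its tangent bundle. A complex structure on $T^rX=\{v\in TX:|v|<r\}$ is *adapted* if $s+it\mapsto t\gamma'(s)$ is holomorphic on the strip $|t|<r$ for every unit speed geodesic $\gamma$. These structures come from the work of Guillemin–Stenzel [8] and Lempert–Szőke [15]. There is at most one, and $r_{max}(X)$ denotes the supremum of the radii for which it exists. The complex manifold $T^rX$ is the *Grauert tube* of radius $r$ with *center* $X$. Isometries of $X$ act on it holomorphically through their differentials, and the tube is *rigid* if it has no other automorphisms.

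Burns and Hind [3], building on [1], proved that a tube of finite radius over a compact manifold is rigid and has a unique center. Kan and Ma [13] proved rigidity for locally symmetric centers when $r<r_{max}$ and the tube is not covered by the ball, and Kan [10] treated homogeneous centers. Her proof estimates the Kobayashi metric near the boundary, extends the Wong–Rosay theorem, and shows that the tube is complete hyperbolic. It then shows that $Isom(X)$ and $Aut(T^rX)$ have the same identity component and that the index is finite, studies the order of a product of two involutions, and applies Morse theory to a finite sum of translates of $|v|^2$. The later extensions [11], [12] follow the same route, and we know of no other proof.

We replace the finite sum by
$$\psi(v)=\max_{g\in Aut(T^rX)}|g(v)|^2 .$$
This function is invariant however large the automorphism group may be, so the structure of that group need not be determined first. It is not obviously smooth, but at any point where it has no direction of descent along the fiber, it has a strict local minimum on the fiber. A mountain pass argument then shows that its minimum set is $X$, so every automorphism preserves $X$. The only preparations are a Schwarz lemma and a case of the Wong–Rosay theorem. Both are proved here, and no result of [10] is assumed.

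Invariant plurisubharmonic functions were built from $|v|^2$ by averaging in [1] and by finite sums in [13]. The Hessian computation in Lemma 4.2 appears for smooth invariant functions in [10]; see also [9, §4.2]. The deformation in Proposition 4.3 is Courant's [5], in a non-smooth form of the kind developed by Chang [4]. The last step of §5 adapts an argument from the proof of [10, Proposition 7.3].

In the uniqueness statement, a second center $Y$ is assumed to be complete with $r<r_{max}(Y)$, but not to be homogeneous. These two conditions are not written out in [10, Theorem 7.6], although they belong to its setting. The proof there applies to $Y$ a theorem that assumes $r<r_{max}(Y)$. It also relies on [10, Theorem 4.1], which without completeness already fails for an interval, whose tube is a rectangle. We show that uniqueness is false if $r=r_{max}(Y)$ is allowed.

In §2 we collect the standard facts and prove the Schwarz lemma, and in §3 we prove the Wong–Rosay theorem for tubes. The main argument is in §4, and the theorem is deduced in §5. The example is in §6 and plays no part in the proof.

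## 2. General properties of Grauert tubes

Radii are finite throughout, and $n=\dim X$. We use the following standard facts.

**(a)** The function $\rho(v)=|v|^2$ is smooth and strictly plurisubharmonic on $T^rX$, and $|v|$ is plurisubharmonic. The map $\sigma(v)=-v$ is an anti-holomorphic involution, whose fixed point set $X$ is maximally totally real [8], [15].

**(b)** The adapted structure lifts to Riemannian coverings, and the differential of an isometry is holomorphic [15].

**(c)** A complex manifold with a bounded smooth strictly plurisubharmonic function is hyperbolic [18, Theorem 3]. Thus the Kobayashi pseudodistance of $T^rX$ is a distance. It induces the usual topology, and holomorphic maps do not increase it [14].

**(d)** If $M$ is connected and hyperbolic, $p\in M$, and $L\subset M$ is compact, then $\{g\in Aut(M):g(p)\in L\}$ is compact in the compact-open topology [14, §5.4].

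The following lemma goes back to Szőke [19] for compact centers; compare [10, Theorem 4.1].

**Lemma 2.1.** *Let $F:T^rY\to T^rX$ be a biholomorphism with $F(Y)=X$. Then $f=F|_Y$ is an isometry and $F=df$.*

*Proof.* Let $\gamma$ be a unit speed geodesic of $Y$ and put $v=\gamma'(0)$. The function $h(s+it)=|F(t\gamma'(s))|$ is continuous and subharmonic on the strip $|t|<r$. It is less than $r$ and vanishes for $t=0$. The Phragmén–Lindelöf principle on the strip $0<t<r$ gives $h(s+it)\le t$ there.

Since the complex structures $J$ are adapted, the curves $t\mapsto F(tv)$ and $t\mapsto t\,df(v)$ both have initial velocity $J\,df(v)$. Hence $h(it)=t|df(v)|+o(t)$ as $t\downarrow0$, and so $|df(v)|\le1$. The same argument applies to $F^{-1}$, so $f$ is an isometry. The holomorphic maps $F$ and $df$ agree on the maximally totally real submanifold $Y$, and therefore everywhere. ∎

## 3. The Wong–Rosay theorem for Grauert tubes

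The next statement is a special case of the theorem of Wong [20] and Rosay [17], as extended to manifolds in [7] and [10]. The proof uses Pinchuk's scaling method [16], as in [6]. It is short because the boundary point lies inside a larger hyperbolic tube.

**Theorem 3.1.** *Let $\Omega=T^rX$ with $r<r_{max}(X)$. Suppose that $p\in\Omega$ and $f_j\in Aut(\Omega)$, and that $p_j=f_j(p)$ converges in $TX$ to a vector $q$ of length $r$. Then $\Omega$ is biholomorphic to the ball.*

*Proof.* We first show that $f_j\to q$ locally uniformly. Fix $r'\in(r,r_{max})$. By (c), the maps $f_j:\Omega\to T^{r'}X$ are equicontinuous, so the set $S=\{z:f_j(z)\to q\}$ is closed.

If $z\in S$, then for large $j$ the $f_j$ map a fixed small ball about $z$ into a small coordinate ball about $q$. Any limit $f$ of a subsequence on this ball satisfies $\rho\circ f\le r^2=\rho(f(z))$. So $\rho\circ f$ is constant, and $f\equiv q$ because $\rho$ is strictly plurisubharmonic. By Montel's theorem, $S$ is open. Hence $S=\Omega$, and equicontinuity makes the convergence locally uniform.

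Choose coordinates $(z_1,z')$ at $q$ in which $\partial\rho(q)$ is a multiple of $dz_1$ and the Levi form of $\rho$ at $q$ is $|z'|^2$ on $\{z_1=0\}$. Let $w_1$ be the Levi polynomial of $\rho$ at $p_j$, and let $w'=z'-z'(p_j)$. For large $j$ these are coordinates on a fixed neighborhood $U$ of $q$, and their range contains a fixed ball about $0$. With $\delta_j=r^2-\rho(p_j)$ we have, uniformly in $j$,
$$\rho-r^2=-\delta_j+\operatorname{Re}w_1+L_j(w)+O(|w|^3).$$
The Hermitian forms $L_j$ converge to a positive definite form $L$ with $L(0,w')=|w'|^2$. After shrinking $U$, the sum of the last two terms is at least $c|w|^2$ for a fixed $c>0$.

Put $\Phi_j=(w_1/\delta_j,\,w'/\sqrt{\delta_j})$ and
$$D_a=\{w\in\mathbb C^n:\operatorname{Re}w_1+a|w'|^2<1\}.$$
For each $a>0$ this domain is biholomorphic to the ball. We have $\Phi_j(U\cap\Omega)\subset D_c$, and
$$\delta_j^{-1}(\rho-r^2)\circ\Phi_j^{-1}\longrightarrow\operatorname{Re}w_1+|w'|^2-1 \tag{3.1}$$
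locally uniformly on $\mathbb C^n$.

The maps $g_j=\Phi_j\circ f_j$ are defined on any given compact subset of $\Omega$ for large $j$. They take values in $D_c$ and send $p$ to $0$, so a subsequence converges to a holomorphic map $g$ on $\Omega$. By (3.1) and the maximum principle, $g(\Omega)\subset D_1$. Also by (3.1), the inverses $h_j=f_j^{-1}\circ\Phi_j^{-1}$ map any given compact subset of $D_1$ into $\Omega$ for large $j$.

Suppose $g(x)=g(y)$, and take a ball $V\Subset D_1$ about this point. The Kobayashi distances satisfy
$$d_\Omega(x,y)=d_\Omega\big(h_jg_j(x),h_jg_j(y)\big)\le d_V\big(g_j(x),g_j(y)\big)\to0 .$$
So $g$ is injective, and hence open.

Finally, the maps $g\circ h_j$ fix $0$ and take values in $D_1$, so a subsequence converges to a holomorphic map $k$ on $D_1$. From $g\circ h_j\circ g_j=g$ we get $k\circ g=g$, so $k$ is the identity. By Rouché's theorem, each point of $D_1$ is a value of $g\circ h_j$ for some $j$. Thus $g(\Omega)=D_1$. ∎

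## 4. The invariance of a homogeneous center

In this section $X$ is homogeneous, $r<r_{max}(X)$, and $\Omega=T^rX$ is not biholomorphic to the ball. Write $I=Isom(X)$ and $G=Aut(\Omega)$. Fix $o\in X$ and let $B\subset T_oX$ be the fiber of $\Omega$ over $o$, so that $I\cdot B=\Omega$. Put
$$\mathcal R=\{\rho\circ g:g\in G\},\qquad \psi(z)=\sup_{\phi\in\mathcal R}\phi(z).$$
The family $\mathcal R$ is stable under composition with elements of $G$, so $\psi$ is $G$-invariant. It is also stable under composition with $\sigma$, because $\rho\circ g\circ\sigma=\rho\circ(\sigma g\sigma)$.

**Lemma 4.1.** *The family $\mathcal R$ is compact in $C^1_{loc}(\Omega)$. The function $\psi$ is continuous, and $\rho\le\psi<r^2$.*

*Proof.* Composing $g$ on the left with an isometry does not change $\rho\circ g$. So $\mathcal R$ is the image of $K=\{g\in G:g(o)\in B\}$ under the map $g\mapsto\rho\circ g$, which is continuous by the Cauchy estimates. By Theorem 3.1, the points $g(o)$ with $g\in K$ stay in a compact subset of $B$. Hence $K$ is compact by (d), and so is $\mathcal R$. The supremum defining $\psi$ is therefore attained and continuous. ∎

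For $z\in B$, let $\mathcal R_z=\{\phi\in\mathcal R:\phi(z)=\psi(z)\}$. Call $v\in T_oX=T_zB$ a *descent vector* at $z$ if $d\phi_z(v)<0$ for all $\phi\in\mathcal R_z$. There is none at $o$, since $\mathcal R_o$ is non-empty and contains $\phi\circ\sigma$ along with $\phi$.

**Lemma 4.2.** *If there is no descent vector at $z\in B$, then $z$ is a strict local minimum of $\psi|_B$.*

*Proof.* The differentials at $z$ of the functions $\phi|_B$, $\phi\in\mathcal R_z$, form a compact set. No hyperplane separates this set strictly from $0$, so its convex hull contains $0$. Hence some finite convex combination $\chi$ of elements of $\mathcal R_z$ has $d\chi_z=0$ on $T_zB$. The function $\chi$ is smooth and strictly plurisubharmonic, with $\chi\le\psi$ and $\chi(z)=\psi(z)$.

Let $E$ be the tangent space at $z$ of the orbit $I\cdot z$. Since $I$ is transitive on $X$, we have $E+T_zB=T_z\Omega$, and in particular $\dim E\ge n$. Since $\psi$ is constant on the orbit, the restriction of $\chi$ to the orbit has a maximum at $z$. Therefore $d\chi_z=0$, and the real Hessian $Q$ of $\chi$ at $z$ satisfies $Q\le0$ on $E$.

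Strict plurisubharmonicity means that $Q(e)+Q(Je)>0$ for $e\neq0$. So $Q$ is positive definite on $JE$, and $E\cap JE=0$. It follows that $\dim E=n$ and
$$T_z\Omega=E\oplus JE=E\oplus T_zB. \tag{4.1}$$

Take an $n$-dimensional disk $\Sigma$ through $z$, tangent to $JE$ and so small that $\chi>\chi(z)$ on $\Sigma\setminus\{z\}$. Take a small $n$-dimensional submanifold $N\subset I$ through the identity such that $N\cdot z$ has tangent space $E$ at $z$. By (4.1), $N\cdot\Sigma$ contains a neighborhood of $z$, and $N\cdot z$ meets $B$ only at $z$. Thus every other point of $B$ near $z$ has the form $kx$ with $k\in I$ and $x\in\Sigma\setminus\{z\}$, and
$$\psi(kx)=\psi(x)\ge\chi(x)>\chi(z)=\psi(z).\qquad ∎$$

**Proposition 4.3.** *The minimum set of $\psi$ is $X$. Consequently every automorphism of $\Omega$ preserves $X$.*

*Proof.* By $I$-invariance, it suffices to show that $\psi(p)>\psi(o)$ for all $p\in B\setminus\{o\}$. Suppose instead that $\psi(p)\le\psi(o)$ for some such $p$.

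Let $c$ be the infimum of the numbers $t$ for which $o$ and $p$ lie in one component $\Gamma_t$ of $\{z\in B:\psi(z)\le t\}$. The segment from $o$ to $p$ shows that $c<r^2$. For $c<t<r^2$ the sets $\Gamma_t$ are nested and connected, and they are compact because $\rho\le\psi$. Their intersection $\Gamma$ is therefore a compact connected set containing $o$ and $p$, on which $\psi\le c$.

Since $\Gamma$ has no isolated point, a point of $\Gamma$ at which $\psi=c$ cannot be a strict local minimum of $\psi|_B$. By Lemma 4.2, there is a descent vector $v_z$ at every such point $z$. In particular $\psi(p)\le\psi(o)<c$. We use these vectors to push $\Gamma$ below the level $c$.

The set $Z=\{(\phi,x)\in\mathcal R\times\Gamma:\phi(x)=c\}$ is compact. So $d\phi_x(v_z)<0$ for all $(\phi,x)\in Z$ with $x$ close enough to $z$. A partition of unity then gives a continuous map $V:\Gamma\to T_oX$ with
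$$V(o)=V(p)=0,\qquad d\phi_x(V(x))<0\quad\text{for all }(\phi,x)\in Z.$$
For small $\varepsilon>0$ we claim that $\phi(x+\varepsilon V(x))<c$ for all $(\phi,x)\in\mathcal R\times\Gamma$. On a small open neighborhood of $Z$ this holds because $\phi(x)\le c$ and the derivative in $\varepsilon$ is uniformly negative. On the compact complement of that neighborhood it holds because $\phi(x)$ is uniformly less than $c$.

Hence $\{x+\varepsilon V(x):x\in\Gamma\}$ is a compact connected subset of $B$ that contains $o$ and $p$ and on which $\psi<c$. This contradicts the definition of $c$. ∎

## 5. Rigidity and uniqueness over homogeneous centers

**Theorem 5.1.** *Let $X$ be a homogeneous Riemannian manifold, or a quotient manifold of one. Suppose that $r<r_{max}(X)$ and that $\Omega=T^rX$ is not covered by the ball. If $Y$ is any Riemannian manifold with $r<r_{max}(Y)$, then every biholomorphism $F:T^rY\to\Omega$ is the differential of an isometry $Y\to X$. In particular, $Aut(\Omega)=Isom(X)$ and $\Omega$ has a unique center.*

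*Proof.* By Lemma 2.1, it is enough to prove that $F(Y)=X$. The map $F$ lifts to a biholomorphism $T^r\tilde Y\to T^r\tilde X$ of the universal coverings, and it is enough to prove the corresponding equality for the lift. Since $\tilde X$ is homogeneous, we may assume that we are in the situation of §4. Proposition 4.3 and Lemma 2.1 then give $Aut(\Omega)=Isom(X)$.

Identify $T^rY$ with $\Omega$ by $F$, and let $\sigma$ and $\tau$ be the anti-holomorphic involutions with fixed point sets $X$ and $Y$. The automorphism $\sigma\tau$ is the differential of an isometry of $X$, so it commutes with $\sigma$. Hence $\sigma\tau=\tau\sigma$, and $\sigma\tau$ preserves $Y$. By Lemma 2.1 again, $\sigma\tau$ is the differential of an isometry of $Y$. Therefore $\sigma$ commutes with scalar multiplication in the fibers of $T^rY$.

Suppose that some point of $X$ is a non-zero vector $v$ of $TY$. Then $\sigma$ fixes the whole segment $\{tv:0\le t<r/|v|_Y\}$. This segment lies in $X$, which is a single orbit of $Aut(\Omega)$, and it tends to a vector of length $r$ in $TY$. By Theorem 3.1 applied to $T^rY$, the manifold $\Omega$ is the ball, contrary to assumption.

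So $X\subset Y$. As $X$ is a closed submanifold of the connected manifold $Y$ and has the same dimension, $X=Y$. ∎

**Remark.**

1. Multiplying all lengths by a constant does not change the adapted structure. So there is no loss in giving the two tubes the same radius.
2. The hypothesis $r<r_{max}(X)$ cannot be dropped, by [2]. The next section shows the same for $r<r_{max}(Y)$.

## 6. A second center of maximal radius

Let $n\ge2$, and let $\mathbb H^n$ be the hyperbolic space of curvature $-1$, so that $r_{max}(\mathbb H^n)=\pi/2$. Write $z\cdot w=\sum z_jw_j$, and $|a\wedge b|^2=|a|^2|b|^2-(a\cdot b)^2$ for real vectors. Let $Y$ be the open unit ball of $\mathbb R^n$ with the metric
$$\frac{3+|y|^2}{4}\cdot\frac{|dy|^2-|y\wedge dy|^2}{(1-|y|^2)^2}.$$
The second factor is the Klein metric, so $Y$ is complete.

**Proposition 6.1.** *The tube $T^{\pi/4}Y$ exists and is biholomorphic to $T^{\pi/3}\mathbb H^n$, by a map that does not carry $Y$ to $\mathbb H^n$. These tubes are not covered by the ball.*

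It then follows from Theorem 5.1 that $r_{max}(Y)=\pi/4$.

*Proof.* We identify both tubes with
$$W=\{z\in\mathbb C^n:|z|^2<3,\ \Delta(z)>0\},\qquad \Delta(z)=|1-z\cdot z|^2-8(|z|^2-1).$$

*The tube over $\mathbb H^n$.* Continuing the geodesics of the hyperboloid model identifies $T^t\mathbb H^n$, for $t\le\pi/2$, with
$$\{(x_0,x')\in\mathbb C\times\mathbb C^n:\ x_0^2-x'\cdot x'=1,\ \operatorname{Re}x_0>0,\ |x_0|^2-|x'|^2>\cos2t\}.$$
For $t=\pi/3$, the substitution
$$x_0=\frac{3-z\cdot z}{3+z\cdot z},\qquad x'=\frac{2i\sqrt3\,z}{3+z\cdot z}$$
turns the two inequalities into $|z\cdot z|<3$ and $\Delta(z)>0$. These define $W$, since together they imply $|z|^2<3$. The center becomes $W\cap i\mathbb R^n$.

For $t=\pi/4$, the coordinates $x'/x_0$ identify the tube with the ball. Any two anti-holomorphic involutions of the ball that have fixed points are conjugate. So if $W$ were a ball, Lemma 2.1 and rescaling would give an isometry between hyperbolic spaces of different curvatures. As $W$ is simply connected, it is not covered by the ball.

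*The geodesics of $Y$.* The unit cosphere bundle of $Y$ is the zero set of
$$|p|^2-(y\cdot p)^2+\tfrac14-(1-|y|^2)^{-1}.$$
On this set, Hamilton's equations in a parameter $\lambda$ give
$$y''=y,\qquad |y'|^2-|y\wedge y'|^2=3+|y|^2. \tag{6.1}$$
For every solution of (6.1), exactly one translation of $\lambda$ achieves $y(0)\cdot y'(0)=0$, because $(y\cdot y')'\ge3$. Thus the oriented geodesics are the curves
$$y(\lambda)=a\cosh\lambda+b\sinh\lambda,\qquad a\cdot b=0,\quad |b|^2(1-|a|^2)=3+|a|^2,$$
for $|\lambda|<\lambda_0$, where $|y(\lambda_0)|=1$.

Put $m=(|a|^2+|b|^2)/2$. Then $1-y\cdot y=m(\cosh2\lambda_0-\cosh2\lambda)$, and (6.1) at $\lambda_0$ gives $m\sinh2\lambda_0=2$. The arclength $s$ satisfies $2\,ds/d\lambda=(3+y\cdot y)/(1-y\cdot y)$, which integrates to
$$e^{2s}=e^{-\lambda}\,\frac{\sinh(\lambda_0+\lambda)}{\sinh(\lambda_0-\lambda)}=:H(\lambda).$$
For complex $\lambda=\mu+i\theta$, one computes
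$$\nu(\lambda):=1+2\sin^2\theta-|y(\lambda)|^2=2-m\cosh2\mu+(2\coth2\lambda_0-2)\cos2\theta,$$
$$2m\,|\sinh(\lambda_0-\lambda)|^2\operatorname{Re}H(\lambda)=e^{-\mu}\cos\theta\;\nu(\lambda).$$

By the first formula, $\Lambda=\{|\theta|<\pi/2,\ \nu>0\}$ is a bounded domain meeting $\mathbb R$ in $(-\lambda_0,\lambda_0)$. By the second, $H$ maps $\Lambda$ properly onto the right half-plane. The degree is one, since the only pole of $H$ in $\overline\Lambda$ is the simple pole $\lambda_0$. So $s=\frac12\log H$ maps $\Lambda$ conformally onto the strip $|\operatorname{Im}s|<\pi/4$, and every unit speed geodesic $\gamma$ extends holomorphically to this strip.

*The tube over $Y$.* Define $\Psi:T^{\pi/4}Y\to\mathbb C^n$ by $\Psi(t\gamma'(s))=\gamma(s+it)$. Near the zero section, $\Psi(y,v)=y+iv+O(|v|^2)$ is a real-analytic local diffeomorphism. Off the zero section, the triples $(a,b,\lambda)$ with $\lambda\in\Lambda$ and $\theta>0$ parametrize $T^{\pi/4}Y$ diffeomorphically, and
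$$\Psi=y(\lambda)=y(\mu)\cos\theta+i\,y'(\mu)\sin\theta .$$

Let $z=\xi+i\eta$, $0<\theta<\pi/2$ and $S=\sin^2\theta$. The data $y(\mu)=\xi/\cos\theta$ and $y'(\mu)=\eta/\sin\theta$ satisfy the second equation of (6.1) exactly when
$$P(S):=3S^2-(3+|z|^2)S+|\eta|^2-|\xi\wedge\eta|^2=0 .$$
Expanding shows that, identically in $z$ and $S$,
$$\Delta(z)=(1+2S-|z|^2)(9-6S-|z|^2)+4P(S). \tag{6.2}$$
If $z=y(\lambda)$ with $\lambda\in\Lambda$ and $\theta>0$, then $\eta\ne0$, $P(S)=0$ and $|z|^2<1+2S<3$. So $z\in W\setminus\mathbb R^n$ by (6.2).

Conversely, let $z\in W\setminus\mathbb R^n$ and put $S_0=\max\{0,(|z|^2-1)/2\}<1$. Then $P(S_0)>0$. This follows from (6.2) if $|z|\ge1$, and from $P(0)\ge|\eta|^2(1-|\xi|^2)$ if $|z|<1$. Moreover $P(1)\le0$, and the sum of the roots of $P$ is less than $2$. Hence $P$ has exactly one root $S$ in $(0,1)$, and this root is simple and greater than $S_0$. It determines $\theta$, and then $(a,b,\mu)$, uniquely and smoothly in $z$. The inequality $S>S_0$ shows that $\mu+i\theta\in\Lambda$.

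Since $W\cap\mathbb R^n=Y$, the map $\Psi$ is a diffeomorphism onto $W$. The complex structure that it pulls back is adapted by construction, and the center is $W\cap\mathbb R^n\ne W\cap i\mathbb R^n$. ∎
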